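\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\hat R}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathbb F}
\newcommand{\e}{\varepsilon}
\newcommand{\bq}{\bar q}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\eod}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Large The determinant and the inverse of a dynamical\\[2mm]
quantum matrix: an elementary proof}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Hadjiivanov, Isaev, Ogievetsky, Pyatov and Todorov found the quantum
determinant, a central element and the inverse matrix for the algebra
$\R(p)a_1a_2=a_1a_2\R$, where $\R(p)$ is a dynamical $R$-matrix of $SL(n)$
type. We prove their result for the whole family of these $R$-matrices
without Hecke algebras, antisymmetrizers, exterior algebras or Laplace
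expansions. Only one matrix element of the dynamical Yang--Baxter equation is
used. It reduces the normalization of the Levi-Civita tensors to the
recurrence $[m]=[2][m-1]-[m-2]$. The rest follows from a $2\times2$ matrix of
rank one and from associativity.
\end{abstract}

\section*{Introduction}

Fix an integer $n\ge2$ and a complex number $q\ne0$. Put $\bq=q^{-1}$,
$[x]=(q^x-\bq^{\,x})/(q-\bq)$ (a limit if $q^2=1$) and $[m]!=[1]\cdots[m]$.
We assume throughout that $[n]!\neq0$. Let $p=(p_1,\dots,p_n)$ be commuting
variables with zero sum, let $p_{ij}=p_i-p_j$, and let $\F$ be the field of
meromorphic functions of $p$. The vectors $v^{(i)}$ with components
$\delta_{ij}-1/n$ add up to zero. The shift $p\mapsto p-v^{(i)}$ lowers
$p_{ij}$ by $1$ for $j\ne i$ and does not change $p_{jk}$ for $j,k\ne i$.

We consider $n^2\times n^2$ matrices $\R(p)$ over $\F$ that obey the quantum
dynamical Yang--Baxter equation and the Hecke condition,
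\begin{gather}
\R_{12}(p)\,\R_{23}(p-v_1)\,\R_{12}(p)
=\R_{23}(p-v_1)\,\R_{12}(p)\,\R_{23}(p-v_1)\,,\tag{0.1}\\
\R(p)^2=1+(q-\bq)\,\R(p)\,.\tag{0.2}
\end{gather}
Subscripts label tensor factors, and $v_r$ stands for $v^{(i_r)}$, where $i_r$
is the index in the $r$-th factor. Let $\R(p)$ be a solution of $SL(n)$ type
and let $\R$ be the constant Drinfeld--Jimbo solution; both are written out in
Section 1. The {\em quantum matrix algebra} $\A$ is generated by $\F$ and the
entries of an $n\times n$ matrix $a=(a^i_\mu)$, with the relations
\begin{equation}
\R_{12}(p)\,a_1a_2=a_1a_2\,\R_{12}\,,\qquad
a^i_\mu\,h(p)=h(p-v^{(i)})\,a^i_\mu\quad(h\in\F)\,.\tag{0.3}
\end{equation}

The main result of Hadjiivanov, Isaev, Ogievetsky, Pyatov and Todorov
\cite{HIOPT} has four parts. The product $a_1\cdots a_n$ relates the constant
and the dynamical Levi-Civita tensors through a single element $\det(a)$. This
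element commutes with $a$ up to an explicit diagonal matrix. An explicit
multiple of it is central. Finally, $a$ has an explicit two-sided inverse once
$\det(a)$ is inverted. These are Propositions 5.1, 5.2, Corollary 5.1 and
Proposition 5.3 of \cite{HIOPT}. They appear below as Propositions 3.1, 3.2,
Corollary 3.1 and Proposition 3.3, with the same formulas.

We know of two earlier methods. The one in \cite{HIOPT} follows Gurevich
\cite{Gur}. It represents the Hecke algebra by means of $\R(p)$, constructs the
antisymmetrizers, and turns the vanishing of the $(n+1)$-st antisymmetrizer
into identities in $n+1$ tensor factors which carry $\det(a)$ past $a$. The
later accounts \cite{FHIOPT,FHT} are also built on antisymmetrizers. The second
method is that of Koelink and van Norden \cite{KN}, who adapt \cite{NYM} to a
related algebra with two dynamical $R$-matrices (see also \cite{JZ}). They
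construct two exterior comodule algebras, identify the two resulting families
of minors by an identity for Hall--Littlewood polynomials, prove Laplace
expansions, and deduce the commutation rule and the inverse.

Our proof needs none of these constructions, and no result of the cited papers
enters it. The only identity with combinatorial content is the normalization
of the Levi-Civita tensors, which is the Hall--Littlewood identity just
mentioned. We get it from a three-term recurrence that holds summand by
summand, for generic and degenerate parameters alike. After that, two
contractions give $\tilde aa$ and $a\tilde a$ for an explicit matrix
$\tilde a$, and the commutation rule is the equality
$a(\tilde aa)=(a\tilde a)a$.

Several ingredients are borrowed. The tensors, the matrix $\tilde a$ and the
two contractions are those of \cite{HIOPT}, where the contractions come after
the commutation rule and serve to check the inverse. Deducing centrality from
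the left and right Cramer identities is a standard device for quantum groups
\cite{PW,NYM}, and the route of \cite{KN} is of this kind. Inverting a quantum
matrix by means of an invariant multilinear form goes back at least to
\cite{Wor}. Our contribution is the recurrence, together with the observation
that these ingredients already make a complete proof.

Section 1 describes the $R$-matrices and extracts two scalar relations from
(0.1) and (0.2). Section 2 treats the Levi-Civita tensors, and Section 3 proves
the four statements. Section 4, which is not needed for them, shows that the
argument also works with a dynamical $R$-matrix on each side. The recurrence is
in the Appendix.

\section{Dynamical and constant $R$-matrices of $SL(n)$ type}

\head{Definition 1.1}
{\em A solution of (0.1), (0.2) is of $SL(n)$ type if
\begin{equation}
\R(p)^{ij}_{kl}=\alpha_{ij}\,\xi_{ij}\,\delta^i_l\delta^j_k
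+(q-\xi_{ij})\,\delta^i_k\delta^j_l\,,\tag{1.1}
\end{equation}
where $\alpha_{ii}=1$, $\xi_{ii}=q$, and, for $i\ne j$, $\alpha_{ij}$ and
$\xi_{ij}$ are nonzero meromorphic functions of $p_{ij}$ such that
$\alpha_{ij}\alpha_{ji}=1$ and
\begin{equation}
\xi_{ij}=\frac{f_{ij}(p_{ij}-1)}{f_{ij}(p_{ij})}\,,\qquad
f_{ij}(x+1)+f_{ij}(x-1)=[2]\,f_{ij}(x)\,.\tag{1.2}
\end{equation}}

This covers the whole family of \cite{Isa} considered in
\cite[Section 3]{HIOPT}, for which $f_{ij}(x)=\bq^{\,x}+\beta_{ij}[x]$. The
degenerate values of the parameters $\beta_{ij}$ and the limit $f_{ij}(x)=[x]$
are included. Condition (1.2) will be used only for the central element.

The Drinfeld--Jimbo matrix $\R$ is the member of the family with
\begin{equation}
\alpha_{ij}=\xi_{ji}=q\,,\qquad\alpha_{ji}=\xi_{ij}=\bq\qquad(i<j)\,.\tag{1.3}
\end{equation}
Hence whatever we prove about $\R(p)$ holds for $\R$ as well.

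\head{Lemma 1.1}
{\em Whenever the indices are distinct,
\begin{gather}
\xi_{ij}+\xi_{ji}=[2]\,,\tag{1.4}\\
\xi_{ik}\,\xi_{jk}=\xi_{ji}\,\xi_{ik}+\xi_{ij}\,\xi_{jk}-1\,.\tag{1.5}
\end{gather}}

\head{Proof.}
Put $b_{ij}=q-\xi_{ij}$. Take the element in row $ij$ and column $ji$ of
(0.2), and the element in row $ijk$ and column $jik$ of (0.1). The shifts have
no effect, since $i,j,k$ are distinct. After division by
$\alpha_{ij}\xi_{ij}$ these two equations read
\[
b_{ij}+b_{ji}=q-\bq\,,\qquad b_{ik}b_{ji}+b_{ij}b_{jk}=b_{jk}b_{ik}\,.
\]
The first is (1.4). The second becomes (1.5) on substituting $b=q-\xi$ and
using $q^2-q(\xi_{ij}+\xi_{ji})=-1$.
\eod

\section{Levi-Civita tensors and their contractions}

Capital letters will denote words in the alphabet $\{1,\dots,n\}$, and
juxtaposition will denote concatenation. For a word $I=i_1\dots i_m$ with
distinct letters put
\begin{equation}
\E_I=\prod_{r<s,\ i_r>i_s}(-\alpha_{i_si_r})\,,\qquad
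\E^I=(\E_I)^{-1}\prod_{r<s}\xi_{i_ri_s}\,.\tag{2.1}
\end{equation}
If $I$ has a repeated letter, put $\E_I=\E^I=0$. For $m=n$ these are the
dynamical Levi-Civita tensors of \cite{HIOPT}. In the constant case (1.3) we
write $\e$ for $\E$. Thus $\e_I=(-q)^\ell$ and
$\e^I=\bq^{\,n(n-1)/2}(-q)^\ell$ for a permutation $I$ with $\ell$ inversions.

Consider the following matrices, indexed by words of length $n$:
\begin{equation}
G_r=\R_{r,r+1}(p-v_1-\dots-v_{r-1})+\bq\,,\qquad1\le r<n\,.\tag{2.2}
\end{equation}

\head{Lemma 2.1}
{\em A row $(T_I)$ with entries in $\A$ satisfies $TG_r=0$ for all $r$ if and
only if $T_I=t\,\E_I$ for some $t\in\A$. A column $(T^I)$ satisfies $G_rT=0$
for all $r$ if and only if $T^I=\E^I\,t$ for some $t\in\A$.}

\head{Proof.}
The matrix $G_r$ is block diagonal. A word with $i_r=i_{r+1}$ gives the
$1\times1$ block $[2]\ne0$. Any other word $I=\dots ij\dots$ is paired with the
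word $I'=\dots ji\dots$ obtained by exchanging the letters in places $r$ and
$r+1$. By (1.1) and (1.4) their block is
\[
\begin{pmatrix}\xi_{ji}&\alpha_{ij}\xi_{ij}\\
\alpha_{ji}\xi_{ji}&\xi_{ij}\end{pmatrix}
=\begin{pmatrix}1\\ \alpha_{ji}\end{pmatrix}
\begin{pmatrix}\xi_{ji}&\alpha_{ij}\xi_{ij}\end{pmatrix},
\]
with the argument shifted as in (2.2). So the equation $TG_r=0$, respectively
$G_rT=0$, says that $T$ vanishes on the words with $i_r=i_{r+1}$ and that
\begin{equation}
T_{I'}=-T_I\,\alpha_{ij}\,,\qquad\mbox{respectively}\qquad
T^{I'}=-\alpha_{ji}\,\xi_{ji}\,\xi_{ij}^{-1}\,T^I\,.\tag{2.3}
\end{equation}
The factors in (2.3) are invertible. Therefore a solution vanishes on every
word with a repeated letter (move two equal letters next to each other), and it
is determined by its component at $12\dots n$. On a word without repetitions
the shift does not change $p_{ij}$, and the tensors (2.1) satisfy (2.3). Their
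components at $12\dots n$ are invertible, so their multiples exhaust the
solutions.
\eod

By (2.1), $\E_I\E^I=\prod_{r<s}\xi_{i_ri_s}$. Proposition A of the Appendix,
which uses only Lemma 1.1, therefore gives
\begin{equation}
\sum_I\E_I\,\E^I=[m]!\,,\tag{2.4}
\end{equation}
where $I$ runs over the orderings of any fixed set of $m$ letters. Put
$c=(-1)^{n-1}/[n-1]!$ and let $N$ be the invertible diagonal matrix with
entries
\begin{equation}
N_i(p)=\prod_{l<i}\alpha_{il}(p_{il})\,\xi_{il}(p_{il})\
\prod_{l>i}\alpha_{il}(p_{il}-1)\,\xi_{il}(p_{il})\,.\tag{2.5}
\end{equation}
In the constant case (1.3) we have $N=1$.

\head{Lemma 2.2}
{\em With $J$ running over the words of length $n-1$,
\begin{equation}
c\sum_J\E_{Jj}(p-v^{(i)})\,\E^{iJ}(p)=\delta^i_j\,N_i(p)\,.\tag{2.6}
\end{equation}}

\head{Proof.}
A term is nonzero only if $i=j$ and $J$ is an ordering of the letters other
than $i$. For such $J$, (2.1) gives
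\[
\E_{Ji}(p-v^{(i)})=\E_J\prod_{l>i}\bigl(-\alpha_{il}(p_{il}-1)\bigr)\,,\qquad
\E^{iJ}=\E^J\prod_{l<i}(-\alpha_{il})\prod_{l\ne i}\xi_{il}\,.
\]
The product of these is $(-1)^{n-1}N_i\,\E_J\E^J$. Now apply (2.4) with
$m=n-1$.
\eod

\section{The determinant, the central element and the inverse matrix}

For words $I,M$ of the same length $m$ write
$a^I_M=a^{i_1}_{\mu_1}\cdots a^{i_m}_{\mu_m}$.

\head{Definition 3.1}
{\em The determinant of $a$ and the adjugate matrix $\tilde a$ are
\begin{equation}
\det(a)=\frac1{[n]!}\sum_{I,M}\E_I(p)\,a^I_M\,\e^M\,,\qquad
\tilde a^\mu_j=c\sum_{J,M}\E_{Jj}(p)\,a^J_M\,\e^{\mu M}\,.\tag{3.1}
\end{equation}
The words have length $n$ in the first sum and $n-1$ in the second.}

\head{Proposition 3.1}
{\em For words of length $n$,
\begin{equation}
\sum_I\E_I(p)\,a^I_M=\det(a)\,\e_M\,,\qquad
\sum_Ma^I_M\,\e^M=\E^I(p)\,\det(a)\,.\tag{3.2}
\end{equation}}

\head{Proof.}
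Apply the first relation (0.3) to the factors $a_ra_{r+1}$ of $a_1\cdots a_n$,
and move $\R_{r,r+1}(p)$ to the left by the second relation. This gives
\begin{equation}
G_r\,a_1\cdots a_n=a_1\cdots a_n\,(\R_{r,r+1}+\bq)\,.\tag{3.3}
\end{equation}
By Lemma 2.1, the row $(\E_I)$ is annihilated by each $G_r$, and the column
$(\e^M)$ by each $\R_{r,r+1}+\bq$. By (3.3), the row $\sum_I\E_Ia^I_M$ is then
annihilated by each $\R_{r,r+1}+\bq$, and the column $\sum_Ma^I_M\e^M$ by each
$G_r$. Lemma 2.1 now shows that
\[
\sum_I\E_I\,a^I_M=t\,\e_M\,,\qquad\sum_Ma^I_M\,\e^M=\E^I\,t'
\]
for some $t,t'\in\A$. Substituting either equality into (3.1) and using (2.4),
we find $t=\det(a)=t'$.
\eod

\head{Lemma 3.1}
{\em The adjugate matrix satisfies
\begin{equation}
\tilde a\,a=\det(a)\cdot1\,,\qquad a\,\tilde a=N(p)\,\det(a)\,.\tag{3.4}
\end{equation}}

\head{Proof.}
Use (3.2) and then (2.6), in its constant version for the first line:
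\begin{align*}
(\tilde aa)^\mu_\nu&=c\sum_{J,j,M}\E_{Jj}(p)\,a^{Jj}_{M\nu}\,\e^{\mu M}
=\det(a)\;c\sum_M\e_{M\nu}\,\e^{\mu M}=\delta^\mu_\nu\det(a)\,,\\
(a\tilde a)^i_j&=c\sum_{J,\mu,M}\E_{Jj}(p-v^{(i)})\,a^{iJ}_{\mu M}\,\e^{\mu M}\\
&=c\sum_J\E_{Jj}(p-v^{(i)})\,\E^{iJ}(p)\,\det(a)=\delta^i_j\,N_i(p)\det(a)\,.
\tag*{$\blacksquare$}
\end{align*}

\head{Proposition 3.2}
{\em The element $\det(a)$ commutes with $\F$, and
\begin{equation}
\det(a)\,a=K(p)\,a\,\det(a)\,,\qquad K(p)=N(p)^{-1}\,.\tag{3.5}
\end{equation}}

\head{Proof.}
Every monomial of $\det(a)$ contains each upper index once, so it shifts $p$ by
$-\sum_iv^{(i)}=0$. Next, by (3.4),
\[
a\,\det(a)=a\,(\tilde aa)=(a\tilde a)\,a=N(p)\det(a)\,a\,.
\tag*{$\blacksquare$}
\]

\head{Corollary 3.1}
{\em For $i<j$ let $\varphi_{ij}$ be a nonzero meromorphic function with
$\varphi_{ij}(x+1)=\alpha_{ij}(x)\,\varphi_{ij}(x)$. Then
\begin{equation}
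\Delta=U(p)\det(a)\,,\qquad
U(p)=\prod_{i<j}\frac{\varphi_{ij}(p_{ij})}{f_{ij}(p_{ij})}\,,\tag{3.6}
\end{equation}
is central in $\A$. The $SL(n)$ reduction is the quotient by the central
element $\Delta-1$, in which $\det(a)=U(p)^{-1}$.}

\head{Proof.}
In the ratio $U(p)/U(p-v^{(i)})$ only the pairs containing $i$ contribute. A
pair $i<l$ contributes $\alpha_{il}(p_{il}-1)\,\xi_{il}$. By (1.2) and (1.4), a
pair $l<i$ contributes
\[
\frac{\varphi_{li}(p_{li})}{\varphi_{li}(p_{li}+1)}\,
\frac{f_{li}(p_{li}+1)}{f_{li}(p_{li})}
=\alpha_{li}^{-1}\,([2]-\xi_{li})=\alpha_{il}\,\xi_{il}\,.
\]
So the ratio is $N_i(p)$, and (3.5) gives
$a^i_\mu\Delta=U(p-v^{(i)})\,N_i(p)\det(a)\,a^i_\mu=\Delta\,a^i_\mu$.
Both factors of $\Delta$ commute with $\F$.
\eod

\head{Proposition 3.3}
{\em If $\det(a)^{-1}$ is adjoined to $\A$, then $a$ has the two-sided inverse
\begin{equation}
(a^{-1})^\mu_j=\det(a)^{-1}\,\tilde a^\mu_j
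=\frac{(-1)^{n-1}}{[n-1]!}\,\det(a)^{-1}
\sum_{J,M}\E_{Jj}(p)\,a^J_M\,\e^{\mu M}\,.\tag{3.7}
\end{equation}}

\head{Proof.}
By (3.4), $\det(a)^{-1}\tilde a$ is a left inverse of $a$ and
$\tilde a\,(N\det(a))^{-1}$ is a right inverse. A left inverse and a right
inverse coincide.
\eod

\head{Remark 3.1}
The field $\F$ may be replaced by any shift-invariant subfield that contains
the constants, the $\alpha_{ij}$, the $\xi_{ij}$ and, for Corollary 3.1, the
function $U$. We have not used the condition $[n+1]\ne0$, which the normalized
$(n+1)$-st antisymmetrizer requires.

\section{Extension to two dynamical $R$-matrices}

Replace $\R$ in (0.3) by a second matrix $\R'(p')$ of $SL(n)$ type, as in
\cite[Remark 5.3]{HIOPT}. Up to conventions, the algebra of \cite{KN} is the
$GL(n)$ version of such an algebra. Functions of $p'$ commute with functions of
$p$, and $a^i_\mu\,h(p')=h(p'-v^{(\mu)})\,a^i_\mu$. Primes will mark the
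objects attached to $\R'$. Define $\det(a)$ and $\tilde a$ by (3.1), with
$\E'(p')$ in place of $\e$.

The last factor in (3.3) becomes $\R'_{r,r+1}(p'+v_{r+2}+\dots+v_n)+\bq$. The
proof of Lemma 2.1 applies to this matrix unchanged, because the shift again
involves only letters outside the places $r$ and $r+1$. Hence (3.2) holds with
$\E'(p')$ in place of $\e$, and $\det(a)$ commutes with all functions of $p$
and $p'$. In the first line of the proof of Lemma 3.1, moving
$\E'^{\mu M}(p')$ past $a^j_\nu$ replaces $p'$ by $p'+v^{(\nu)}$. Thus (2.6)
gives
\begin{equation}
(\tilde aa)^\mu_\nu=\delta^\mu_\nu\,N'_\nu(p'+v^{(\nu)})\det(a)\,,\qquad
(a\tilde a)^i_j=\delta^i_j\,N_i(p)\det(a)\,.\tag{4.1}
\end{equation}
As before, $a$ is invertible once $\det(a)$ is, and associativity yields
\begin{equation}
N'_\mu(p')\,a^i_\mu\det(a)=N_i(p)\det(a)\,a^i_\mu\,.\tag{4.2}
\end{equation}
The ratio computed in Corollary 3.1 then shows that $U(p)\,U'(p')^{-1}\det(a)$
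is central. If $\R'$ is a constant multiparameter $R$-matrix, (4.1) and (4.2)
hold without introducing $p'$.

\section*{Appendix. A recurrence for the normalization}

\head{Proposition A}
{\em Let commuting quantities $\xi_{ij}$ satisfy (1.4) and (1.5). For every set
$S$ of $m$ letters,
\begin{equation}
\sum_{k\in S}\ \prod_{l\in S\setminus k}\xi_{lk}=[m]\,,\qquad\quad
\sum_{i_1\dots i_m}\ \prod_{r<s}\xi_{i_ri_s}=[m]!\,,\tag{A.1}
\end{equation}
where the second sum runs over the orderings of $S$.}

\head{Proof.}
Put $P_k(S)=\prod_{l\in S\setminus k}\xi_{lk}$ for $k\in S$, and $P_k(S)=0$
otherwise. The first identity is clear for $m=0,1$. For $m\ge2$ choose distinct
$i,j\in S$. Then, for every $k\in S$,
\begin{equation}
P_k(S)=\xi_{ji}\,P_k(S\setminus j)+\xi_{ij}\,P_k(S\setminus i)
-P_k(S\setminus\{i,j\})\,.\tag{A.2}
\end{equation}
For $k=i$ or $k=j$ only one term on the right survives, and (A.2) holds by the
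definition of $P_k$. For any other $k$ it is (1.5) multiplied by
$P_k(S\setminus\{i,j\})$. Summing over $k$, we obtain by induction and (1.4)
\[
\sum_kP_k(S)=(\xi_{ji}+\xi_{ij})\,[m-1]-[m-2]=[2][m-1]-[m-2]=[m]\,.
\]
In the second sum, the orderings with last letter $k$ contribute
$P_k(S)\,[m-1]!$ by induction. The total is $[m]\,[m-1]!$.
\eod

\head{Remark}
The identities (A.1) are known. For $\xi_{ij}=[p_{ij}-1]/[p_{ij}]$ the second
one is the Hall--Littlewood normalization \cite[Ch.~III, (1.4)]{Mac}. In the
Appendix of \cite{HIOPT} it is reduced to the first one in the same way as
above. The first is obtained there from an auxiliary family of identities for
the $b_{ij}$, which starts with a relation equivalent to (1.5), followed by an
expansion in powers of a parameter. The recurrence (A.2) replaces these two
steps.

\end{document}
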